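\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\usepackage{amssymb}
\begin{document}

\title[Optimal decay condition for blow up]{The optimal decay condition for
blow up in critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$ and let $p$ be the Strauss exponent. We show that a nonzero
solution of $\Delta u-\partial_t^2u+|u|^p=0$ cannot be global if the energy of
its initial values outside the ball of radius $R$ is $o(R^{-1-2/p})$. Nothing is
assumed about sign, support, size or symmetry. The rate is optimal in every
dimension $n\ge3$: there are small nonzero global solutions for which this
energy is $O(R^{-1-2/p})$. In five dimensions they can even have nonnegative
initial values.
\end{abstract}
\maketitle

\section{Introduction}

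Let $n\ge3$. This paper concerns the problem
\[
\left\{
\begin{array}{l}
\Delta u-\partial_t^2u+|u|^p=0\quad{\rm in}\quad\R^n\times(0,T),\\
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x)\quad{\rm in}\quad\R^n,
\end{array}
\right.\leqno(1.1)
\]
where $p=p_c(n)$ is the Strauss exponent, that is, $p>1$ and
\[
(n-1)p^2-(n+1)p-2=0 .
\]
We take $u_1\in L^2$ and $u_0\in\dot H^1$, the space of functions in
$L^{2n/(n-2)}$ with gradient in $L^2$. By a solution we mean a real
distributional solution with
$(u,u_t)\in C([0,T),H^1_{loc}\times L^2_{loc})$. It is global if $T=\infty$.

For $1<p<p_c(n)$, blow up of small solutions is due to John [J] when $n=3$, to
Glassey [G] when $n=2$ and to Sideris [Si] when $n\ge4$. John's theorem covers
all nonzero smooth data of compact support. For $p_c(n)<p\le(n+3)/(n-1)$, small
smooth data of compact support give global solutions [GLS]. The critical power
was treated by Schaeffer [Sc] for $n=2,3$, and by Yordanov and Zhang [YZ] and
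independently Zhou [Z] for $n\ge4$. The theorem of [YZ] states that $T<\infty$
if the data are nonzero, nonnegative and compactly supported. Takamura and
Wakasa [TW] and Zhou and Han [ZH] then estimated the lifespan, and Ikeda,
Sobajima and Wakasa [ISW] weakened the sign condition to $\int u_1\,dx>0$, still
for compact support. Blow up theorems for noncompact data, such as those of
Asakura [A] and Takamura [T], are of a different kind. There the blow up is
caused by a positive tail which decays more slowly than the self-similar rate.

We remove both the sign condition and the support condition from the theorem of
[YZ], and we find the decay condition which has to take their place.

\begin{theorem}
Let $n\ge3$ and $p=p_c(n)$. Let $(u_0,u_1)\in\dot H^1\times L^2$ be different
from $(0,0)$ and satisfy
\[
\lim_{R\to\infty}R^{1+2/p}\int_{|x|>R}\big(|\nabla u_0|^2+u_1^2\big)\,dx=0 .
\leqno(1.2)
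\]
If (1.1) has a solution on $[0,T)$, then $T<\infty$.
\end{theorem}

Put $\alpha=2/(p-1)$. Condition (1.2) holds if
$|\nabla u_0|+|u_1|=o(|x|^{-\alpha-1})$, so for instance all nonzero Schwartz
data blow up. One might expect that finite energy is enough, at least for
nonnegative data. The next theorem shows that this is false, and that the limit
in (1.2) cannot be replaced by any bound, however small.

\begin{theorem}
Let $p=p_c(n)$.

(a) For every $n\ge3$ and $\e>0$, problem (1.1) has a nonzero global radial
$C^2$ solution with
\[
|u_0|+(1+|x|)\big(|\nabla u_0|+|u_1|\big)\le\e(1+|x|)^{-\alpha}.
\]
If $n\ge5$, these data belong to $H^1\times L^2$.

(b) Let $n=5$, and let $f_0,f_1\in C_0^\infty(\R^5)$ be radial and not both
zero. Fix a sufficiently large $R$. For all small $\e>0$ there are functions
$g_0,g_1\ge0$, vanishing for $|x|\le R$ and satisfying
\[
g_0+|x|\big(|\nabla g_0|+g_1\big)\le C\e^p|x|^{-\alpha},
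\]
such that (1.1) with data $(\e f_0+g_0,\e f_1+g_1)$ has a solution with
$(u,u_t)\in C([0,\infty),H^1\times L^2)$.
\end{theorem}

Take $f_0,f_1\ge0$ in (b). The data $(\e f_0,\e f_1)$ blow up by [YZ], and adding
a much smaller nonnegative tail prevents the blow up. Thus (1.2) is optimal in
five dimensions even among nonnegative data. We do not treat $n=2$ or
$p<p_c(n)$. For $n=3,4$ we do not decide whether every nonzero datum in
$H^1\times L^2$ blows up.

Theorem 1.1 is proved in Section 2. Under (1.2) the integral $\int u\,dx$ need
not exist, and for $n\ge5$ neither need the Radon transform of $u$. We therefore
apply the Radon transform argument of [YZ] to a scaling limit of a global
solution. This shows that the solution does not radiate. The main work is to
deduce that it is zero. (For nonradiative solutions of the energy critical
equation, see [DKM].) We use the multipliers $r^\gamma(\partial_t+\partial_r)$ of
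Dafermos and Rodnianski [DR]. Yang [Y] applied them to defocusing power
nonlinearities, and his identity shows that for $\gamma=(n-1)(p-1)/2$ the
nonlinearity contributes only boundary terms. In our case these terms have no
sign. At $p=p_c(n)$, however, a critical Sobolev inequality on the sphere
controls them in thin layers between light cones, and the absence of radiation
lets us pass from one layer to the next without loss. We then show that the
energy is zero, and finally that $u=0$.

Theorem 1.2 is proved in Section 3 by solving the equation backward from null
infinity. This approach is used by Lindblad and Schlue [LS1], [LS2], and Yu used
it to construct global solutions of $u_{tt}-\Delta u=u_t^2$ in three dimensions;
see [BSY].

\section{Proof of Theorem 1.1}

Let $u$ be a global solution whose data satisfy (1.2). We show in six steps that
$u=0$. Write $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$, $r=|x|$,
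and
\[
a=\frac1p,\quad m=\frac{n-1}2,\quad d=m-a>0,\quad q=\frac{2(n+1)}{n-1},\quad
F(u)=\frac{|u|^pu}{p+1}.
\]
The equation for $p$ gives
\[
m(p-1)=1+a,\qquad\alpha=m+a,\qquad\frac{(n+1)(p-1)}2=p+a.\leqno(2.1)
\]
In particular $2<p+a<p+1<q<2n/(n-2)$.

\medskip
{\bf Step 1.}
\medskip

We use two standard facts about energy subcritical equations; see [GV1]. First,
the Cauchy data on a ball determine the solution in the domain of determinacy of
that ball, in both time directions. Second, given $T_0$, sufficiently small data
in $H^1\times L^2$ yield a solution on $[0,T_0]$ whose $H^1\times L^2$ norm is at
most $C(T_0)$ times that of the data. We also use the Strichartz estimate (see
[GV2]): if $\Box z=f+g$ on $\R^n\times I$, $t_0\in I$ and $|D|=\sqrt{-\Delta}$,
then
\[
\aligned
&\|z\|_{L^q}+\||D|^{-1}z_t\|_{L^q}+\sup_I\|\partial z\|_{\dot H^{-1/2}}\\
&\qquad\le C\big(\|\partial z(t_0)\|_{\dot H^{-1/2}}+\|f\|_{L^{q'}}
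+\|g\|_{L^1(I,\dot H^{-1/2})}\big).
\endaligned\leqno(2.2)
\]
The $L^q$ and $L^{q'}$ norms are over $\R^n\times I$, and $C$ is independent of
$I$. Let $\delta_yw(x,t)=w(x+y,t)-w(x,t)$.

\begin{lemma}
Let $I=[t_0,t_1)$ with $0\le t_0<t_1\le\infty$. Let $\zeta$ be smooth on
$\R^n\times I$ and supported in some set $|x|\le t+C$, with $\zeta$ and
$\nabla\zeta$ bounded. Put $w=\zeta u$, $G=\Box w-\zeta|u|^p$ and
\[
\Omega=\{(x,t):t\in I,\ {\rm dist}(x,{\rm supp}\,\zeta(\cdot,t))\le1\}.
\]
Suppose that $u\in L^{p+a}(\Omega)\cap L^{p+1}(\Omega)$ and $G\in L^1(I,L^2)$.
Then
\[
\|\delta_yw\|_{L^q}+\||D|^{-1}\delta_yw_t\|_{L^q}\le C|y|^{1/2},\qquad|y|\le1,
\leqno(2.3)
\]
\[
\lim_{N\to\infty}\ \sup_{t\in I}\int_{|\xi|>N}|\xi|^2|\hat w(\xi,t)|^2d\xi=0.
\leqno(2.4)
\]
\end{lemma}

\begin{proof}
Let $U$ be the sum of $|u|{\bf 1}_\Omega$ and its translate by $y$. Then
\[
|\delta_y(\zeta|u|^p)|\le CU^{p-1}|\delta_yw|+C|y|U^p .
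\]
We have $1/q'=1/q+(p-1)/(p+a)$ and $p+a\le pq'\le p+1$, so $U^p\in L^{q'}$.
Divide $I$ into finitely many intervals, independent of $y$, on which the
$L^{p+a}$ norm of $U$ is small. Apply (2.2) to $\delta_yw$ on each in turn. The
term $U^{p-1}|\delta_yw|$ can be absorbed, since $w\in L^q$ on compact time
intervals by the Sobolev inequality. Hence the left side of (2.3) and
$\sup_I\|\delta_yw\|_{\dot H^{1/2}}$ are at most $C\beta(y)$, where
\[
\beta(y)=\|\delta_y\partial w(t_0)\|_{\dot H^{-1/2}}
+\int_I\|\delta_yG\|_{\dot H^{-1/2}}dt+|y| .
\]
For $g\in L^2$, Plancherel's theorem gives
\[
\|\delta_yg\|_{\dot H^{-1/2}}\le C|y|^{1/2}\|g\|_2,\qquad
\int\|\delta_yg\|^2_{\dot H^{-1/2}}\frac{dy}{|y|^{n+1}}=C\|g\|_2^2 .
\]
The first relation proves (2.3). The second, with Minkowski's inequality, shows
that $\beta^2|y|^{-n-1}$ is integrable over $|y|<1$. This proves (2.4), because
the integral there is at most
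$C\int_{|y|<1/N}\|\delta_yw\|^2_{\dot H^{1/2}}|y|^{-n-1}dy$.
\end{proof}

As a first application we justify the use of multipliers. Let $X$ be a smooth
vector field and $b$ a smooth function. We claim that the identity obtained
formally by multiplying the equation by $Xu+bu$, and writing $|u|^pXu=XF(u)$,
holds in the sense of distributions. Let $j_\eta$ be a standard mollifier in $x$
and $u^\eta=j_\eta*u$. Then $\Box u^\eta=|u^\eta|^p+R_\eta$, where
$R_\eta=j_\eta*|u|^p-|u^\eta|^p$. It suffices to show that
$R_\eta\,\partial u^\eta\to0$ in $L^1_{loc}$. For $n=3$ this is clear, as
$|u|^p\in L^2_{loc}$. For $n\ge4$ we have $p\le2$, and Taylor's formula at
$u(x,t)$ gives a commutator bound of the type used in [CET]:
\[
|R_\eta|\le C\int j_\eta(y)|\delta_{-y}u|^pdy .
\]
Apply (2.3) with $I$ bounded and $\zeta\in C_0^\infty$. It shows that
$R_\eta=O(\eta^{p/2})$ in $L^{q/p}_{loc}\subset L^{q'}_{loc}$. It also shows that
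the part of $\partial w$ at frequency $N\ge1$ is $O(N^{1/2})$ in $L^q$, so that
$\partial u^\eta=O(\eta^{-1/2})$ in $L^q_{loc}$. Since $p>1$, the claim follows.

\medskip
{\bf Step 2.}
\medskip

The functions $u_\lambda(x,t)=\lambda^\alpha u(\lambda x,\lambda t)$ are also
global solutions. Recall Hardy's inequality
\[
\int_{|x|>R}\frac{u_0^2}{r^2}\,dx+\frac1R\int_{|x|=R}u_0^2\,dS
\le C\int_{|x|>R}|\nabla u_0|^2dx .\leqno(2.5)
\]
As $2\alpha+2-n=1+2a$, it follows from (1.2) that the data of $u_\lambda$ tend to
zero in $H^1\times L^2$, as $\lambda\to\infty$, on every closed ball not
containing the origin. Extend them from such a ball to small data on $\R^n$ and
use the two facts from Step 1. We obtain, for every compact set
$K\subset\{0\le t<|x|\}$,
\[
\sup_t\int_{\{x:(x,t)\in K\}}
\big(|\partial u_\lambda|^2+u_\lambda^2+|u_\lambda|^{p+1}\big)dx\to0.\leqno(2.6)
\]
Take $K=\{1\le|x|\le2,\ 0\le t\le1/2\}$ and $\lambda=2^jR$, and sum over
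$j\ge0$. As $R\to\infty$,
\[
\sup_{0\le t\le R/2}\int_{|x|>R}
\Big(|\partial u|^2+\frac{u^2}{r^2}+|u|^{p+1}\Big)dx=o(R^{-1-2a}).\leqno(2.7)
\]
In particular the energy
\[
E=\int e(u)\,dx,\qquad e(u)=\tfrac12|\partial u|^2-F(u),
\]
is finite and conserved.

\begin{lemma}
As $\lambda\to\infty$, $u_\lambda\to0$ in $L^p_{loc}(\R^n\times(0,\infty))$.
\end{lemma}

\begin{proof}
Test the equation with $\chi^{2p'}$, where $0\le\chi\in C_0^\infty(\{t>0\})$, as
in [MP]. Since $|\Box\chi^{2p'}|\le C\chi^{2p'/p}$, H\"older's inequality gives
\[
\iint|u_\lambda|^p\chi^{2p'}dxdt\le C_\chi\qquad\hbox{for all }\lambda>0.
\leqno(2.8)
\]
So any sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda\to U$
weakly in $L^p_{loc}$ and $|u_\lambda|^p\to\mu$ as measures on $\{t>0\}$. We must
show that $\mu=0$.

We have $\Box U=\mu\ge|U|^p$, and $U,\mu$ are supported in $|x|\le t$ by (2.6).
Since $n+1-\alpha p=d$, rescaling (2.8) gives $\mu(R\le t\le2R)\le CR^d$ for every
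$R>0$. Therefore
\[
\mu(0<t\le R)\le CR^d,\qquad\iint_{0<t\le R}|U|\,dxdt\le CR^{d+2}.
\]
Extend $U$ and $\mu$ by zero to $t\le0$. Cutting off at $t\sim R$ produces errors
$O(R^d)$ as $R\to0$, so $\Box U=\mu$ on $\R^{n+1}$. Let $V$ be the convolution of
$U$ with a nonnegative mollifier supported in $|x|\le t$. Then $V$ is smooth and
supported in $|x|\le t$, $\Box V\ge|V|^p$ by Jensen's inequality, and
\[
M(t):=\int_0^t\!\!\int\Box V\,dxd\tau\le Ct^d .\leqno(2.9)
\]

We now follow the idea of [YZ]. For a unit vector $\omega$, the Radon transform
of $V$ solves a one-dimensional wave equation with zero data and a nonnegative
source. If $0<s\le t$, the backward characteristic triangle with vertex
$(t-s,t)$ contains the support of the source up to time $s/2$. Thus
\[
\int_{x\cdot\omega=t-s}V(x,t)\,dS\ge\tfrac12M(s/2).
\]
For $s\le t/4$ this gives $sM(s/2)\le2\int_{x\cdot\omega>t-2s}|V|\,dx$. We average
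in $\omega$. If $t-2s<|x|\le t$, the set of $\omega$ with $x\cdot\omega>t-2s$ has
measure at most $C(s/t)^m$. Hence
\[
(ts)^{-m}M(s/2)\le\frac Cs\int_0^{2s}g(\sigma)\,d\sigma,\qquad
g(\sigma)=\int_{S^{n-1}}|V((t-\sigma)\omega,t)|\,d\omega .
\]
Hardy's inequality in $L^p$ yields
\[
t^{-mp}\int_0^{t/4}s^{-mp}M(s/2)^pds\le C\int_0^{t/2}g^pd\sigma\le Ct^{-2m}M'(t).
\]
Since $mp=dp+1$ and $2m-mp=d-1$, this reads
\[
M'(t)\ge ct^{d-1}\int_0^{t/4}\big(s^{-d}M(s/2)\big)^p\frac{ds}s .
\]
If $\mu\ne0$, then $M\not\equiv0$, and the inequality gives $M(t)\ge ct^d$ for
large $t$. Using it again gives $M(t)\ge ct^d\ln t$, contrary to (2.9).
\end{proof}

\medskip
{\bf Step 3.}
\medskip

Let $\psi=r^mu$, $L=\partial_t+\partial_r$ and
$\underline L=\partial_t-\partial_r$. In polar coordinates $x=r\omega$,
\[
\underline LL\psi+r^{-2}\big(-\Delta_\omega+m(m-1)\big)\psi=r^{-1-a}|\psi|^p.
\leqno(2.10)
\]
Let $\|\cdot\|$ be the norm of $L^2(S^{n-1})$, and set
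\[
\|\psi\|_1^2=\|\nabla_\omega\psi\|^2+\|\psi\|^2,\qquad
H=\|\nabla_\omega\psi\|^2+m(m-1)\|\psi\|^2 .
\]
Multiplying (2.10) by $2r^{1+a}L\psi$ and integrating over the sphere, we get
\[
\aligned
\underline L\big(r^{1+a}\|L\psi\|^2\big)
&+L\Big(r^{a-1}H-2\int F(\psi)\,d\omega\Big)\\
&+(1+a)r^a\|L\psi\|^2+(1-a)r^{a-2}H=0 .
\endaligned\leqno(2.11)
\]
To cover the case $n=3$, in which $m(m-1)=0$, we add the elementary inequality
\[
L\big(\theta r^{a-1}\|\psi\|^2\big)+\theta^2r^{a-2}\|\psi\|^2\le r^a\|L\psi\|^2,
\qquad\theta=(1-a)/2 .\leqno(2.12)
\]

Let $\psi_\sigma(r)\in L^2(S^{n-1})$ denote $\psi$ at radius $r$ on the cone
$t-r=\sigma$, where $r>r_\sigma:=\max(-\sigma,0)$. Then $\psi_\sigma'=L\psi$ for
almost every $\sigma$. For $T>\max(\sigma,0)$ define
\[
\aligned
A(\sigma,T)&=\int_{r_\sigma}^{T-\sigma}r^{1+a}\|\psi_\sigma'\|^2dr,\\
B(\sigma,T)&=\int_{r_\sigma}^{T-\sigma}
\big(r^a\|\psi_\sigma'\|^2+r^{a-2}\|\psi_\sigma\|_1^2\big)dr,\\
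b(\sigma,T)&=(T-\sigma)^{a-1}\|\psi_\sigma(T-\sigma)\|_1^2 .
\endaligned
\]
We write $A(\sigma),B(\sigma)$ when $T=\infty$. For an interval
$J\subset(-\infty,T)$ let
\[
\Phi(J,T)=\int_J\|\psi_\sigma(T-\sigma)\|_{L^{p+1}}^{p+1}d\sigma
=\int_{T-r\in J}r^{1+a}|u(x,T)|^{p+1}dx,
\]
and let $\Phi(s,T)=\Phi((-\infty,s),T)$. Finally, put
\[
D(s)=\int_{r>-s}r^{1+a}
\Big(|\nabla u_0|^2+u_1^2+\frac{u_0^2}{r^2}+|u_0|^{p+1}\Big)dx .
\]
By (2.7), $D$ is bounded and $\Phi(s,T)$ is finite and continuous. Moreover
$D(s)$ and $\Phi(s,T)$ are $o(|s|^{-a})$ as $s\to-\infty$, uniformly for bounded
$T$.

Multiply the sum of (2.11) and (2.12) by $h(t-r)$, where $h$ is smooth and
nonincreasing, $0\le h\le1$, and $h=0$ on $[s,\infty)$. Integrate over $r>0$,
$0<t<T$. A cutoff at $r\sim\rho$ costs at most
\[
C\rho^a\int_0^T\!\!\int_{r\sim\rho}
\big(|\partial u|^2+r^{-2}u^2+|u|^{p+1}\big)dxdt,
\]
which tends to zero both as $\rho\to0$ and as $\rho\to\infty$. We find that
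$\int(-h'A+h(B+b))\,d\sigma\le C(D(s)+\Phi(s,T))$. Varying $h$, we conclude that
for $T>\max(s,0)$,
\[
\operatorname*{ess\,sup}_{\sigma<s}A(\sigma,T)
+\int_{-\infty}^s(B+b)(\sigma,T)\,d\sigma\le C\big(D(s)+\Phi(s,T)\big),
\leqno(2.13)
\]
with $C$ depending only on $n$.

To estimate $\Phi$, note that (2.1) gives $\frac1{p+1}=\frac12-\frac a{n-1}$. So we
have the critical Sobolev embedding
\[
H^a(S^{n-1})\subset L^{p+1}(S^{n-1}).\leqno(2.14)
\]

\begin{lemma}
Let $0<r_1<r_2$, and let $f:[r_1,r_2]\to L^2(S^{n-1})$ be absolutely continuous.
Then, with $C$ depending only on $n$,
\[
\aligned
\|f(r_2)\|_{L^{p+1}}^{2p}\le C&\Big(r_1^a\|f(r_1)\|^2
+\int_{r_1}^{r_2}r^{1+a}\|f'\|^2dr\Big)^{p-1}\\
&\times\Big(r_2^{a-1}\|f(r_2)\|_1^2+\int_{r_1}^{r_2}r^{a-2}\|f\|_1^2dr\Big).
\endaligned
\]
\end{lemma}

\begin{proof}
Expand $f$ in an orthonormal basis of eigenfunctions of $1-\Delta_\omega$, with
eigenvalues $\nu_k$ and coefficients $f_k$. Put $f_k(r)=f_k(r_2)$ for $r>r_2$, and
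\[
X_k=r_1^af_k(r_1)^2+\int_{r_1}^\infty r^{1+a}(f_k')^2dr,\qquad
Y_k=\int_{r_1}^\infty r^{a-2}f_k^2\,dr .
\]
For $r\ge r_1$ we have $|f_k(r_2)-f_k(r)|^2\le a^{-1}r^{-a}X_k$. Averaging over
$\rho<r<2\rho$ gives
\[
f_k(r_2)^2\le C\big(\rho^{-a}X_k+\rho^{1-a}Y_k\big)
\]
for $\rho\ge r_1$. This also holds for $0<\rho<r_1$, since
$f_k(r_2)^2\le Cr_1^{-a}X_k$. Optimizing in $\rho$ gives
$f_k(r_2)^2\le CX_k^{1-a}Y_k^a$. By H\"older's inequality,
\[
\sum\nu_k^af_k(r_2)^2\le C\Big(\sum X_k\Big)^{1-a}\Big(\sum\nu_kY_k\Big)^a .
\]
Now use (2.14) and take the $p$-th power.
\end{proof}

Lemma 2.3, (2.13) and H\"older's inequality in $\sigma$ have the following
consequence. Let $J$ be a bounded interval with right end point $s<T$. Suppose
that $D(s)+\Phi(s,T)\le K$, and that for almost every $\sigma\in J$ there is a
positive $r_1\in[r_\sigma,T-\sigma)$ with $r_1^a\|\psi_\sigma(r_1)\|^2\le K$. Then
\[
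\Phi(J,T)\le C|J|^{(1-a)/2}K^{(p+1)/2}.\leqno(2.15)
\]

\medskip
{\bf Step 4.}
\medskip

The next lemma is the central estimate of the proof.

\begin{lemma}
There is a constant $C_0$ such that $\int_\R B(\sigma)\,d\sigma\le C_0$ and, for
almost every $\sigma$,
\[
A(\sigma)\le C_0,\qquad\|\psi_\sigma(r)\|^2\le a^{-1}C_0r^{-a}\quad(r>r_\sigma).
\]
\end{lemma}

\begin{proof}
Call $s$ {\it regular} if $\Phi(s,T)$ stays bounded as $T\to\infty$. We show that
all large negative $s$ are regular, that the bounds of the lemma hold below any
regular $s$, and that every $s$ is regular.

(i) Fix a small $\e>0$, and choose $s_0\le-1$ so that $D(s)\le\e|s|^{-a}$ for
$s\le s_0$. The function $Y(T)=\sup_{s\le s_0}|s|^a\Phi(s,T)$ is finite and
continuous, and $Y(0)\le\e$. For $\sigma<0$, (2.5) gives
$r_\sigma^a\|\psi_\sigma(r_\sigma)\|^2\le CD(\sigma)$. So for $s\le s_0$ we may
apply (2.15) with $J=(2s,s)$ and $K=C(\e+Y(T))|s|^{-a}$:
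\[
\Phi((2s,s),T)\le C(\e+Y(T))^{(p+1)/2}|s|^{-a}.
\]
Summing over dyadic intervals, $Y\le C(\e+Y)^{(p+1)/2}$ with $C=C(n)$. If $\e$ is
small, this excludes the value $Y=2\e$. By continuity,
\[
\Phi(s,T)\le2\e|s|^{-a}\qquad(s\le s_0,\ T\ge0).\leqno(2.16)
\]

(ii) Let $s\ge s_0$ be regular. By (2.13), $A$ is essentially bounded and $B$ is
integrable on $(-\infty,s)$. Hence, for almost every $\sigma<s$, $\psi_\sigma(r)$
has a limit in $L^2(S^{n-1})$ as $r\to\infty$, and
\[
\|\psi_\sigma(r)-\psi_\sigma(\infty)\|^2\le a^{-1}r^{-a}A(\sigma).
\]
Let $J\subset(-\infty,s)$ be a bounded interval. Since
$r^{n-1}|u|^p=r^{d-1}|\psi|^p$, Lemma 2.2 gives, as $T\to\infty$,
\[
\frac1T\int_T^{2T}\!\!\int_J\|\psi_\sigma(t-\sigma)\|_{L^p}^p\,d\sigma dt
\le C\int_1^2\!\!\int_{|x|<3}|u_T|^pdxdt\to0 .
\]
Comparing the two limits in $L^1(J\times S^{n-1})$, we see that
$\psi_\sigma(\infty)=0$. Thus $\|\psi_\sigma(r)\|^2\le a^{-1}r^{-a}A(\sigma)$. By
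(2.14) and interpolation between $L^2$ and $H^1$,
\[
\|\psi_\sigma(r)\|_{L^{p+1}}^{2p}
\le CA(\sigma)^{p-1}r^{a-1}\|\psi_\sigma(r)\|_1^2 .\leqno(2.17)
\]
Consequently
\[
\Phi(J,T)\le C|J|^{(1-a)/2}
\Big(\int_JA(\sigma)^{p-1}b(\sigma,T)\,d\sigma\Big)^{(1+a)/2}.\leqno(2.18)
\]
For large $T_1$ we have
$\int_{T_1}^\infty\int_Jb(\sigma,T)\,d\sigma\,dT/T\le C\int_JB\,d\sigma<\infty$.
So $\liminf_{T\to\infty}\Phi(J,T)=0$. Since $J$ is arbitrary, (2.16) shows that
$\liminf_{T\to\infty}\Phi(s,T)=0$. Returning to (2.13), we obtain
\[
\operatorname*{ess\,sup}_{\sigma<s}A(\sigma)+\int_{-\infty}^sB(\sigma)\,d\sigma
\le C\sup D=:C_0 .\leqno(2.19)
\]
The constant $C_0$ does not depend on $s$.

(iii) Suppose that the supremum $s_*$ of the regular numbers is finite. For
regular $s\ge s_0$ and $T>\max(s,0)$, the estimates (2.13), (2.16), (2.18) and
(2.19) give
\[
\Phi(s,T)\le2\e+C(s_*-s_0)^{(1-a)/2}\big(1+\Phi(s,T)\big)^{(1+a)/2}.
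\]
As $(1+a)/2<1$, this bounds $\Phi(s,T)$ independently of $s$ and $T$. Hence $s_*$
is regular.

Let $T_1=\max(s_*,0)+2$, $0<\delta<1$ and $Z(T)=\Phi((s_*,s_*+\delta),T)$. By the
trace theorem for $u(\cdot,T_1)$, $\|\psi_\sigma(T_1-\sigma)\|$ is bounded for
$s_*<\sigma<s_*+1$. So (2.15), with $r_1=T_1-\sigma$, gives
\[
Z(T)\le C\delta^{(1-a)/2}(1+Z(T))^{(p+1)/2}\qquad(T>T_1),
\]
where $C$ is independent of $\delta$ and $T$. For small $\delta$ we have
$Z(T_1)<1$, and the inequality excludes the value $Z=1$. Thus $Z(T)<1$ for all
$T\ge T_1$. Then $s_*+\delta$ is regular, a contradiction. So every $s$ is
regular, and (ii) proves the lemma.
\end{proof}

\medskip
{\bf Step 5.}
\medskip

In this step we show that $E=0$. Write $\nabla'u=r^{-1}\nabla_\omega u$. The bound
on $B$ in Lemma 2.4 says that
\[
\int_0^\infty\!\!\int r^a\Big(|Lu|^2+|\nabla'u|^2+\frac{u^2}{r^2}\Big)dxdt<\infty.
\leqno(2.20)
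\]
Condition (1.2) is invariant under translations. So (2.20) also holds with the
origin moved to $10e_1$ or to $10e_2$. On the unit ball the two corresponding
radial directions are uniformly transversal. The two angular gradients therefore
control $\nabla u$ there, and then either field $L$ controls $u_t$. Hence, on the
cylinder $\{|x|<1,\ t>0\}$, the function $u$ belongs to $H^1$, and so to
$L^{p+1}$.

For a bounded interval $J$ let $\Omega_J=\{t>0,\ r>1,\ t-r\in J\}$. By (2.17) and
H\"older's inequality for the measure $dr/r$, integrating over
$r>\max(r_\sigma,1)$,
\[
\aligned
\int r^{-1-a}\|\psi_\sigma\|_{L^{p+1}}^{p+1}dr
&\le C\int r^{-a}\big(r^{a-1}\|\psi_\sigma\|_1^2\big)^{(1+a)/2}\frac{dr}r\\
&\le CB(\sigma)^{(1+a)/2}.
\endaligned
\]
Thus
\[
\iint_{\Omega_J}|u|^{p+1}dxdt\le C|J|^{(1-a)/2}
\Big(\int_JB\,d\sigma\Big)^{(1+a)/2}.\leqno(2.21)
\]
Together with (2.20) and the bounds on the cylinder, this shows that
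\[
\lim_{S\to\infty}\iint_{t>0,\ S<|t-r|<S+1}
\big(|Lu|^2+|\nabla'u|^2+|u|^{p+1}\big)dxdt=0 .\leqno(2.22)
\]

We also have $u\in L^{p+a}(\Omega_J)$. To see this, put
$\kappa=m(p+a-2)=1-a^2$, $P=r^a\|\psi_\sigma\|^2$ and
$Q=r^{a-1}\|\psi_\sigma\|_1^2$. The Gagliardo--Nirenberg inequality on the sphere
gives
\[
\aligned
r^{n-1}\int|u|^{p+a}d\omega
&\le Cr^{-\kappa}\|\psi_\sigma\|^{p+a-\kappa}\|\psi_\sigma\|_1^\kappa\\
&=Cr^{-1}P^{(p+a-\kappa)/2}Q^{\kappa/2}\le Cr^{-1}(P+Q),
\endaligned
\]
since $P$ is bounded and $p+a>2$. Here $\int Q\,dr/r\le B(\sigma)$. Also
$\int P\,dr/r\le CA(\sigma)$ by Hardy's inequality, because
$\psi_\sigma(\infty)=0$. It remains to integrate over $\sigma\in J$.

We can now show that no energy escapes to null infinity. Let
$h\in C_0^\infty(\R)$, $\zeta=h(t-r)$ and $w=\zeta u$. For $t\ge t_0$, with $t_0$
large,
\[
G=\Box w-\zeta|u|^p=2h'(t-r)\,r^{-m}L\psi .
\]
The bound on $A$ gives $\int_{t_0}^\infty t^{1+a}\|G\|_2^2\,dt<\infty$, so
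$G\in L^1([t_0,\infty),L^2)$. Thus Lemma 2.1 applies with $I=[t_0,\infty)$. Lemma
2.4 gives $\|w(\cdot,t)\|_2\to0$, and with (2.4) it follows that
$w(\cdot,t)\to0$ in $H^1$. Since $h$ is arbitrary, for every bounded $J$,
\[
\int_{t-r\in J}\big(|\nabla u|^2+|u|^{p+1}\big)dx\to0\qquad(t\to\infty).
\]
As $u_t=Lu-u_r$, (2.20) now shows that $\int_{t-r\in J}|e(u)|\,dx\to0$ along a
sequence of times tending to infinity.

Choose $h$ with $0\le h\le1$ and $|h'|\le2$, equal to $1$ on $[-S,S]$ and supported
in $[-S-1,S+1]$. The local energy identity is
\[
\frac d{dt}\int h(t-r)e(u)\,dx
=\int h'(t-r)\Big(\tfrac12|Lu|^2+\tfrac12|\nabla'u|^2-F(u)\Big)dx .
\]
Integrate from $0$ to $t$, and let $t\to\infty$ along the above sequence. We find
that $|\int h(-r)e(u)(x,0)\,dx|$ is at most a constant times the integral in
(2.22). Letting $S\to\infty$ gives $E=0$.

\medskip
{\bf Step 6.}
\medskip

Each $v=u_\lambda$ has energy zero. We use the identity behind Levine's
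concavity method [L]:
\[
\tfrac{p+3}2v_t^2+\tfrac{p-1}2|\nabla v|^2=\tfrac12\Box(v^2)+(p+1)e(v).
\]
Test it with $\chi_1(t)\chi_2(x)$, where $0\le\chi_i\le1$. Here $\chi_1=1$ on
$[1,2]$, $\chi_2=1$ for $|x|\le8$, and the product is supported in
$\mathcal Q=\{|x|<9,\ 1/2<t<4\}$. By (2.7), uniformly for $t\le4$,
\[
\int\chi_2e(u_\lambda)\,dx=-\int(1-\chi_2)e(u_\lambda)\,dx=o(1)
\qquad(\lambda\to\infty).
\]
Using (2.7) once more for $|x|>8$, we get for $\lambda=2^k$
\[
N_k:=\int_1^2\!\!\int_{\R^n}|\partial u_\lambda|^2dxdt
\le C\iint_{\mathcal Q}u_\lambda^2\,dxdt+o(1).\leqno(2.23)
\]
By (2.20) the last integral is at most
$C\lambda^{2\alpha-n-1}\lambda^{2-a}=C\lambda^a$. So $N_k\le C2^{ak}$.

On the other hand, by Rellich's theorem, for every $\eta>0$,
\[
\|v\|_{L^2(\mathcal Q)}^2\le\eta\|\partial v\|_{L^2(\mathcal Q)}^2
+C_\eta\|v\|_{L^1(\mathcal Q)}^2 .
\]
By scaling, $\|\partial u_\lambda\|^2_{L^2(\mathcal Q)}\le C(N_{k-1}+N_k+N_{k+1})$.
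Hence (2.23) and Lemma 2.2 give
\[
N_k\le\tfrac1{10}(N_{k-1}+N_k+N_{k+1})+\delta_k\quad(k\ge1),\qquad
0\le\delta_k\to0 .
\]
The numbers $N_k^*=\sup_{j\ge0}2^{-|j-k|}N_j$ are finite because $a<1$. With
$\delta_0=N_0$, they satisfy
$N_k^*\le\frac12N_k^*+\sup_j2^{-|j-k|}\delta_j$. Therefore $N_k\to0$.

Choose $t_k\in[1,2]$ so that $\|\partial u_{2^k}(\cdot,t_k)\|_2\to0$, and let
$f_k=u_{2^k}(\cdot,t_k)\in\dot H^1$. Let $\Sigma_0=\{r<8\}$ and
$\Sigma_j=\{2^{j+2}\le r<2^{j+3}\}$ for $j\ge1$. Put
$e_{jk}=\int_{\Sigma_j}(|\nabla f_k|^2+r^{-2}f_k^2)\,dx$. The rescaled Sobolev
inequality gives
\[
\int_{\Sigma_j}|f_k|^{p+1}dx\le C\big(2^{j(1+2a)}e_{jk}\big)^{(p-1)/2}e_{jk}.
\]
By Hardy's inequality, $\sum_je_{jk}\le C\|\nabla f_k\|_2^2\to0$. Together with
(2.7), this shows that $\sup_j2^{j(1+2a)}e_{jk}\to0$ as $k\to\infty$. Since the
energy is zero,
\[
\tfrac12\|\partial u_{2^k}(\cdot,t_k)\|_2^2=\int F(f_k)\,dx
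\le o(1)\|\nabla f_k\|_2^2 .
\]
For large $k$ this forces $u$ and $u_t$ to vanish at time $2^kt_k$. By backward
uniqueness $u_0=u_1=0$. This proves Theorem 1.1. \qed

\section{Proof of Theorem 1.2}

We keep the notation $a$, $m$ and $\psi=r^mu$. All functions are now radial.

\medskip
{\bf Step 1.}
\medskip

We prove (a). Let $\xi=r+t$ and $\eta=r-t$, and work in the region
$\xi\ge\eta\ge1$, where $\xi/2\le r\le\xi$. Equation (2.10) becomes
\[
-4\psi_{\xi\eta}=\mathcal N(\psi):=r^{-1-a}|\psi|^p-m(m-1)r^{-2}\psi .
\]
Fix $0\ne\phi\in C_0^\infty(2,3)$. We look for $\psi=\e\phi(\eta)+z$ with
\[
z(\xi,\eta)=\frac14\int_\xi^\infty\!\!\int_1^\eta\mathcal N(\e\phi+z)\,d\eta'd\xi'.
\leqno(3.1)
\]
Consider continuous functions $z$ which vanish for $\eta\le2$, with the norm
$\|z\|_*=\sup\xi^ae^{-\Lambda\eta/\xi}|z|$. On the ball $\|z\|_*\le e^{-\Lambda}$ we
have $|z|^{p-1}\le\xi^{a-1}$. So, with $C$ independent of $\Lambda$,
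\[
|\mathcal N(\e\phi+z_1)-\mathcal N(\e\phi+z_2)|
\le C\big(\xi^{-2}+\e^{p-1}\xi^{-1-a}{\bf 1}_{\eta\le3}\big)|z_1-z_2| .
\]
Moreover
\[
\int_\xi^\infty\!\!\int_1^\eta(\xi')^{-2-a}e^{\Lambda\eta'/\xi'}d\eta'd\xi'
\le\frac{\xi^{-a}e^{\Lambda\eta/\xi}}{a\Lambda}.
\]
Thus the right side of (3.1) has Lipschitz constant at most
$C(\Lambda^{-1}+\e^{p-1})$ on this ball, and norm at most $C\e$ at $z=0$. Fix
$\Lambda$ large and then take $\e$ small. We obtain a fixed point with
$|z|\le C\e\xi^{-a}$.

It follows that
$|\mathcal N(\psi)|\le C\e(\xi^{-1-a}{\bf 1}_{\eta\le3}+\xi^{-2-a})$.
Differentiating (3.1) shows that $z\in C^1$ and
\[
|z_\xi|+|z_\eta|\le C\e\big(\xi^{-a}{\bf 1}_{\eta\le3}+\xi^{-1-a}\big).
\]
So $\mathcal N(\psi)$ is $C^1$ with derivatives $O(\xi^{-1-a})$, and $z\in C^2$.
Extended by zero for $r<t+1$, the function $u=r^{-m}\psi$ is a global $C^2$
solution. It is nonzero because $\psi\to\e\phi(\eta)$ as $\xi\to\infty$. Since
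$\alpha=m+a$, its data satisfy the required bound with $C\e$ in place of $\e$. If
$n\ge5$, then $p<2$ and $2\alpha>n$, so $u_0\in L^2$. This proves (a).

\medskip
{\bf Step 2.}
\medskip

Now let $n=5$. Then $m=2$ and $p=(3+\sqrt{17})/4>1+a$. The free wave with data
$(0,r^{-2}g)$ is $r^{-2}S(t)g$, where
\[
S(t)g(r)=\frac12\int_{|r-t|}^{r+t}\mu\,g(\rho)\,d\rho,\qquad
\mu=\frac{r^2+\rho^2-t^2}{2r\rho}.
\]
This is the classical radial formula; see [R]. On the range of integration
$|\mu|\le1$ and $|\mu_t|,|\mu_r|\le1/r+1/\rho$. The free wave with data $(f_0,f_1)$
is $r^{-2}\psi_0$, where
\[
\psi_0=(\partial_r-r^{-1})\big(\Psi(t+r)-\Psi(t-r)\big),\qquad
0\ne\Psi\in C_0^\infty(\R).
\]
For a source $G(r,t)$ define
\[
W[G](\cdot,t)=\int_t^\infty S(s-t)G(\cdot,s)\,ds,
\]
so that $\Box(r^{-2}W[G])=r^{-2}G$.

The tails $g_0,g_1$ get their sign from $W_0=W[G_0]$, where
$G_0=r^{-1-a}|\psi_0|^p$. Put $\sigma=s-\rho$. The function $G_0(\rho,s)$ is
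supported where $\sigma$ is bounded, and it equals
$\rho^{-1-a}(|\Psi'(\sigma)|^p+O(1/\rho))$ for large $\rho$. For $0\le t\le1$ and
large $r$,
\[
W_0=\frac12\int\!\!\int_{(r+t-\sigma)/2}^\infty
\Big(\frac{r^2-(t-\sigma)^2}{2r\rho}+\frac{t-\sigma}r\Big)
G_0(\rho,\rho+\sigma)\,d\rho\,d\sigma .
\]
The factor in parentheses is $1$ at the lower limit, and its $t$-derivative at
$t=0$ is $1/r+\sigma/(r\rho)$. Let $c_0=\frac12\int|\Psi'|^pd\sigma>0$. As
$r\to\infty$ we get
\[
\aligned
W_0(r,0)&\sim\frac{c_0}{1+a}\Big(\frac r2\Big)^{-a},\\
\partial_tW_0(r,0)&\sim c_0\Big(\frac1{ar}\Big(\frac r2\Big)^{-a}
-\frac12\Big(\frac r2\Big)^{-1-a}\Big)=\frac{c_0(p-1)}r\Big(\frac r2\Big)^{-a}.
\endaligned
\]
Fix $R\ge1$ so large that $\psi_0$ is supported in $|t-r|\le R$ and, for some
$c>0$,
\[
W_0(r,0)\ge cr^{-a},\qquad\partial_tW_0(r,0)\ge cr^{-1-a}\qquad(r\ge R).
\leqno(3.2)
\]

\medskip
{\bf Step 3.}
\medskip

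Let $K=2R$. From now on constants may depend on $K$. Define
\[
\varphi=\min(r,1){\bf 1}_{|t-r|\le K}+r^{-a}{\bf 1}_{r>t+K}.
\]
Let $G$ be continuous with $|G|\le r^{-1-a}\varphi^p$, and let $W=W[G]$. We claim
that
\[
|W|\le C\varphi,\qquad|W_t(r,0)|+|W_r(r,0)|\le C(1+r)^{-1-a}.\leqno(3.3)
\]
Indeed, $G(\rho,s)$ vanishes for $s-\rho>K$, and
\[
|G(\rho,s)|\le C\frac{\min(\rho,1)^{p-1-a}}{(1+\rho+s)^{1+a}}{\bf 1}_{|s-\rho|\le K}
+\frac{C\,{\bf 1}_{\rho>s+K}}{(1+\rho+s)^{2+a}}.
\]
The domain of integration for $W(r,t)$ is $s+\rho\ge t+r$, $|s-\rho-t|\le r$.
Integrating in the variables $s\pm\rho$ gives
\[
|W|\le\frac12\iint|G|\,d\rho ds\le C\min(r,1)(1+t+r)^{-a},\leqno(3.4)
\]
and $W=0$ for $t-r>K$. This is the first bound in (3.3). At $t=0$ the derivatives
of $W$ are bounded by a constant times
\[
\int_0^\infty\big(|G(r+s,s)|+|G(|r-s|,s)|\big)ds
+\iint\Big(\frac1r+\frac1\rho\Big)|G|\,d\rho ds .
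\]
The line integrals are $O((1+r)^{-1-a})$, and by (3.4) so is the term with $1/r$.
If $r>4K$, then $\rho\ge r/4$ wherever the integrand is nonzero, so the term with
$1/\rho$ has the same bound. If $r\le4K$, that term is bounded because $p>1+a$.
This proves (3.3).

Let $\chi(r)$ be smooth, with $0\le\chi\le1$, $\chi=1$ for $r\le R$ and $\chi=0$ for
$r\ge K$. Put $h_0=\chi W(\cdot,0)$, $h_1=\chi W_t(\cdot,0)$ and
\[
\Gamma[G]=\partial_tS(t)h_0+S(t)h_1 .
\]
Then
\[
|\Gamma[G]|\le C\varphi .\leqno(3.5)
\]
To see this, note that $\Gamma[G]$ is supported in $|t-r|\le K$. By (3.3), $h_1$ is
bounded, and $h_0$ is Lipschitz with $h_0(0)=0$. So $|S(t)h_1|\le C\min(r,1)$. Also
\[
\partial_tS(t)h_0=\frac{h_0(r+t)+h_0(|r-t|)}2
-\frac1{2r}\int_{|r-t|}^{r+t}\frac t\rho\,h_0(\rho)\,d\rho .
\]
If $r\ge t/2$, each term is $O(\min(r,1))$. If $r<t/2$, then $r\le K$ on the
support. In that case $h_0(\rho)$ and $th_0(\rho)/\rho$ both equal $h_0(t)+O(r)$ for
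$|\rho-t|\le r$, so the whole expression is $O(r)$. This proves (3.5).

We now solve
\[
\psi=\e\psi_0+W[G]-\Gamma[G],\qquad G=r^{-1-a}|\psi|^p,
\]
among continuous functions, the norm being the least $C$ with $|\psi|\le C\varphi$.
The function $\psi_0$ has a finite norm $C_1$. By (3.3) and (3.5), for small $\e$
the right side is a contraction of the ball of radius $2C_1\e$. The fixed point
satisfies $|\psi-\e\psi_0|\le C\e^p\varphi$, and hence
\[
|G-\e^pG_0|\le C\e^{2p-1}r^{-1-a}\varphi^p .\leqno(3.6)
\]
The function $u=r^{-2}\psi$ solves (1.1) for all $t>0$, with data
$(\e f_0+g_0,\e f_1+g_1)$, where
\[
g_0=(1-\chi)r^{-2}W[G](r,0),\qquad g_1=(1-\chi)r^{-2}\partial_tW[G](r,0).
\]
The upper bounds for $g_0,g_1$ follow from (3.3). By (3.2), (3.3) and (3.6), both
$W[G](r,0)$ and $r\,\partial_tW[G](r,0)$ are at least $(c\e^p-C\e^{2p-1})r^{-a}$ for
$r\ge R$. So $g_0,g_1\ge0$ when $\e$ is small.

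Finally, the data lie in $H^1\times L^2$, and
\[
\big\||u(\cdot,t)|^p\big\|_{L^2(\R^5)}=C\|G(\cdot,t)\|_{L^2(dr)}\le C(1+t)^{-1-a}.
\]
The linear energy estimate gives $(u,u_t)\in C([0,\infty),H^1\times L^2)$. This
proves (b). \qed

\begin{thebibliography}{DKM}

\bibitem[A]{A} F. Asakura, Existence of a global solution to a semi-linear wave
equation with slowly decreasing initial data in three space dimensions,
{\it Comm. Partial Differential Equations} 11 (1986).

\bibitem[BSY]{BSY} L. Bernhardt, V. Schlue and D. Yu, John's blow up examples and
scattering solutions for semi-linear wave equations, arXiv:2404.12878.

\bibitem[CET]{CET} P. Constantin, W. E and E. Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation, {\it Comm. Math. Phys.}
165 (1994).

\bibitem[DR]{DR} M. Dafermos and I. Rodnianski, A new physical-space approach to
decay for the wave equation with applications to black hole spacetimes,
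{\it XVIth International Congress on Mathematical Physics}, World Scientific,
2010.

\bibitem[DKM]{DKM} T. Duyckaerts, C. Kenig and F. Merle, Decay estimates for
nonradiative solutions of the energy-critical focusing wave equation,
arXiv:1912.07655.

\bibitem[GLS]{GLS} V. Georgiev, H. Lindblad and C. Sogge, Weighted Strichartz
estimates and global existence for semilinear wave equations,
{\it Amer. J. Math.} 119 (1997).

\bibitem[GV1]{GV1} J. Ginibre and G. Velo, The global Cauchy problem for the non
linear Klein--Gordon equation, {\it Math. Z.} 189 (1985); part II,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989).

\bibitem[GV2]{GV2} J. Ginibre and G. Velo, Generalized Strichartz inequalities
for the wave equation, {\it J. Funct. Anal.} 133 (1995).

\bibitem[G]{G} R. Glassey, Finite-time blow-up for solutions of nonlinear wave
equations, {\it Math. Z.} 177 (1981).

\bibitem[ISW]{ISW} M. Ikeda, M. Sobajima and K. Wakasa, Test function method for
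blow-up phenomena of semilinear wave equations and their weakly coupled systems,
arXiv:1807.03937.

\bibitem[J]{J} F. John, Blow-up of solutions of nonlinear wave equations in three
space dimensions, {\it Manuscripta Math.} 28 (1979).

\bibitem[L]{L} H. Levine, Instability and nonexistence of global solutions to
nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$,
{\it Trans. Amer. Math. Soc.} 192 (1974).

\bibitem[LS1]{LS1} H. Lindblad and V. Schlue, Scattering from infinity for
semilinear wave equations satisfying the null condition or the weak null
condition, arXiv:1711.00822.

\bibitem[LS2]{LS2} H. Lindblad and V. Schlue, Scattering for wave equations with
sources close to the lightcone and prescribed radiation fields,
arXiv:2303.10569.

\bibitem[MP]{MP} E. Mitidieri and S. Pohozaev, A priori estimates and blow-up of
solutions to nonlinear partial differential equations and inequalities,
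{\it Proc. Steklov Inst. Math.} 234 (2001).

\bibitem[R]{R} M. Rammaha, Finite-time blow-up for nonlinear wave equations in
high dimensions, {\it Comm. Partial Differential Equations} 12 (1987).

\bibitem[Sc]{Sc} J. Schaeffer, The equation $u_{tt}-\Delta u=|u|^p$ for the
critical value of $p$, {\it Proc. Roy. Soc. Edinburgh Sect. A} 101 (1985).

\bibitem[Si]{Si} T. Sideris, Nonexistence of global solutions to semilinear wave
equations in high dimensions, {\it J. Differential Equations} 52 (1984).

\bibitem[T]{T} H. Takamura, Blow-up for semilinear wave equations with slowly
decaying data in high dimensions, {\it Differential Integral Equations} 8 (1995).

\bibitem[TW]{TW} H. Takamura and K. Wakasa, The sharp upper bound of the lifespan
of solutions to critical semilinear wave equations in high dimensions,
arXiv:1103.2584.

\bibitem[Y]{Y} S. Yang, Global behaviors of defocusing semilinear wave equations,
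arXiv:1908.00606.

\bibitem[YZ]{YZ} B. Yordanov and Q. S. Zhang, Finite time blow up for critical
wave equations in high dimensions, {\it J. Funct. Anal.} 231 (2006).

\bibitem[Z]{Z} Y. Zhou, Blow up of solutions to semilinear wave equations with
critical exponent in high dimensions, {\it Chinese Ann. Math. Ser. B} 28 (2007).

\bibitem[ZH]{ZH} Y. Zhou and W. Han, Life-span of solutions to critical semilinear
wave equations, arXiv:1103.3758.

\end{thebibliography}
\end{document}
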